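# Embedding bordered Riemann surfaces with long geodesics in the affine plane

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Is every open Riemann surface biholomorphic to a closed smooth complex curve in $\mathbb C^2$? This question (see [BN]) is unsettled even for interiors of compact bordered surfaces. For these the answer is affirmative in genus zero (Globevnik and Stensønes [GS]) and in genus one (Wold [Wo2]). In arbitrary genus, Černe and Forstnerič [ČF, theorem 1.5] found a nonempty open set of complex structures which embed. Alarcón and López [AL] found at least one such structure on every open orientable surface. The strongest general result for bordered surfaces is the following.

**Theorem** (Forstnerič and Wold [FW, corollary 1.2]). *If a compact bordered Riemann surface with smooth boundary admits a $\mathcal C^1$ embedding in $\mathbb C^2$ which is holomorphic in the interior, then its interior admits a proper holomorphic embedding in $\mathbb C^2$.*

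It remains to embed the compact surface. In genus at least two, the known examples are hyperelliptic surfaces, domains in particular plane curves, and their small deformations (see [FW] and [AF, sect. 1]). To our knowledge there has been no sufficient condition in terms of hyperbolic geometry, and no estimate of the size of the set of good structures. We give both.

Let $\mathcal R$ be a compact connected bordered Riemann surface of genus $g$ with $m\ge1$ boundary curves. Let $r=2g+m-1$ be the rank of its fundamental group. Geodesics refer to the complete metric of curvature $-1$ on the interior $\mathring{\mathcal R}$. We call $\mathcal R$ *embeddable* if it admits a holomorphic embedding in $\mathbb C^2$; then $\mathring{\mathcal R}$ embeds properly by the theorem above. The letters $c,C$ denote positive absolute constants whose values may change, and $\mathbb H$ is the upper half-plane.

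**1.1 Theorem.** *There is an absolute constant $C$ such that $\mathcal R$ is embeddable whenever every nonseparating simple closed geodesic has length at least $Cr\log(r+1)$.*

Separating geodesics are unrestricted, so some of the holes may be arbitrarily small. We deduce theorem 1.1 from a conformal criterion. Say that an open Riemann surface *embeds on compacts* if each compact subset has a neighborhood admitting an injective holomorphic immersion in $\mathbb C^2$.

**Definition 1.** A *band of size $R>1$* in an open Riemann surface $X$ is an open set $B\subset X$ with a biholomorphic map $\zeta\colon B\to\{\zeta\in\mathbb H: 1/R<|\zeta|<R\}$ such that $\{1/t\le|\zeta|\le t\}$ is closed in $X$ for $1\le t<R$. Its *middle arc* is $\{|\zeta|=1\}$.

**1.2 Theorem.** *There is an absolute constant $C$ with the following property. Suppose that $X$ contains $n\ge1$ disjoint bands of size $R\ge Cn^{30}$ whose middle arcs cut $X$ into pieces of genus zero. Then $X$ embeds on compacts.*

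*Examples.* 1. Suppose that $\mathcal R$ contains $n$ disjoint conformal rectangles with long sides on $b\mathcal R$, whose removal leaves pieces of genus zero. Suppose that each rectangle is at least $20\log n+C$ times as long as it is wide. By reflection they give bands in a slightly larger surface, so $\mathcal R$ is embeddable. The bound is independent of the conformal types of the pieces and of the number of their holes.

2. Start with any complex structure of genus $g\ge1$, cut along $g$ arcs to get a planar surface, and insert such a rectangle in each cut. The resulting surface is embeddable.

For $g\ge1$, let $\mathcal M(\ell)$ be the moduli space of structures, with labelled boundary curves, whose convex core has boundary lengths $\ell=(\ell_1,\dots,\ell_m)$. It has finite Weil–Petersson volume, which we normalize to one.

**1.3 Corollary.** *All structures in $\mathcal M(\ell)$ outside a set of volume at most $C_{g,m}/(1+|\ell|^2)$ are embeddable.*

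Thus the proportion of embeddable structures tends to one as soon as one boundary length tends to infinity. If all geodesics are taken into account, the bound in theorem 1.1 can be lowered considerably.

**1.4 Theorem.** *There is an absolute constant $C$ such that $\mathcal R$ is embeddable whenever every closed geodesic has length at least $C\log^2(r+1)$.*

*Sketch of proofs.* As in [ČF, sect. 2], we fix one holomorphic function and look for a second which separates its fibers. We choose the first function to have a single sheet over a system of arcs cutting the surface into planar pieces. This is an analogue, for arcs, of the exposed points of Wold [Wo1]. The second function is then unconstrained near the arcs, and Runge's theorem provides it (section 2). For theorem 1.2 the first function comes from quasiconformal surgery (section 3), and theorem 1.1 follows by the collar lemma (section 4). For theorem 1.4 it comes from boundary Nevanlinna–Pick interpolation and welding (section 5).

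Together these results give the following replacement for the unspecified open set in [ČF, theorem 1.5].

**1.5 Main Theorem.** *There is an absolute constant $C$ such that $\mathring{\mathcal R}$ admits a proper holomorphic embedding in $\mathbb C^2$ under either of the following conditions:*

*(a) all nonseparating simple closed geodesics have length at least $Cr\log(r+1)$;*

*(b) all closed geodesics have length at least $C\log^2(r+1)$.*

*Condition (a) always holds in genus zero. In positive genus it fails only on a part of $\mathcal M(\ell)$ of normalized volume $O_{g,m}(|\ell|^{-2})$.*

*Comments.* We neither prove nor disprove that every bordered surface is embeddable. The general case is equivalent to that of a closed surface with one arbitrarily small disc removed, and our hypotheses do not cover it. Already the following instance remains open.

**Problem.** *Is the complement of a small disc about a general point of a general closed surface of genus two embeddable?*

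## 2. Functions with one sheet over a system of cuts.

A *cut* in an open Riemann surface $X$ is a properly embedded real-analytic copy of $\mathbb R$. A *planar cut system* is a finite union $S$ of disjoint cuts such that all components of $X\setminus S$ have genus zero. By Koebe's theorem [AS], a noncompact Riemann surface of genus zero is biholomorphic to a domain in $\mathbb C$.

A function $h\in\mathcal O(X)$ is *one-sheeted over $S$* if $dh_x\ne0$ and $h^{-1}(h(x))=\{x\}$ for every $x\in S$.

**2.1 Proposition.** *If some $h\in\mathcal O(X)$ is one-sheeted over a planar cut system $S$, then $X$ embeds on compacts.*

*Proof.* Let $K\subset X$ be compact. Let $K_0$ be the set of $x\in K$ such that either $dh_x=0$, or $h(x)=h(y)$ for some $y\in K\setminus\{x\}$. This set is compact, since a common limit of such pairs $x,y$ is a critical point. It is disjoint from $S$.

Take a compact neighborhood of $K_0$ disjoint from $S$, and add to it the relatively compact components of its complement. The resulting compact set $L$ is still disjoint from $S$, because each cut is connected and not relatively compact.

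Embed each component of $X\setminus S$ in $\mathbb C$. After suitable translations we get a function $\kappa\in\mathcal O(X\setminus S)$ which is an injective immersion on $L$. By Runge's theorem for open Riemann surfaces [Fo], $\kappa$ is a uniform limit on $L$ of functions in $\mathcal O(X)$. A close enough approximant $f$ is an injective immersion on $K_0$. By the definition of $K_0$, the map $(f,h)$ is an injective immersion on $K$, and hence near $K$. ∎

The next lemma is one way of producing $h$.

**2.2 Lemma.** *Let $S$ be a union of disjoint cuts $\sigma_1,\dots,\sigma_n$, and let $b\colon X\setminus S\to\mathbb H$ be holomorphic. Assume that $b$ extends continuously to the two banks of $\sigma_j$ and maps them homeomorphically onto open intervals $J_{2j-1}$ and $J_{2j}$, where $J_k\Subset(k-\frac12,k+\frac12)$. Then some $h\in\mathcal O(X)$ is one-sheeted over $S$.*

*Proof.* Form a surface $\Sigma$ from $\mathbb H\cup\bigcup_kJ_k$ by identifying the two images of each point of $S$. By reflection, $b$ extends conformally across each bank. Hence the induced map $X\to\Sigma$ is a local homeomorphism along $S$. Using it to define charts along the seams makes $\Sigma$ a Riemann surface and the map holomorphic. Each point of a seam has exactly one preimage, since $b(X\setminus S)\subset\mathbb H$.

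The identifications reverse the direction of $\mathbb R$ and pair consecutive intervals. So $\Sigma$ is homeomorphic to the plane domain obtained from $\mathbb H$ by joining $J_{2j-1}$ to $J_{2j}$ with disjoint strips in the lower half-plane. By Koebe's theorem $\Sigma$ embeds in $\mathbb C$, and we let $h$ be the composition $X\to\Sigma\to\mathbb C$. ∎

To prove theorems 1.1 and 1.4 it suffices to show that *the interior* of a surface satisfying the hypothesis embeds on compacts. Indeed, add to $\mathcal R$ a thin collar in its double. The interior $X$ of the larger surface contains $\mathcal R$, and it is the image of $\mathring{\mathcal R}$ under a $2$-quasiconformal map. Such a map changes the lengths of closed geodesics by a factor of at most two [Wlp]. So $X$ satisfies the same hypothesis with $C/2$ in place of $C$.

## 3. Surfaces with long bands.

Theorem 1.2 follows from proposition 2.1 and the next result.

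**3.1 Proposition.** *Under the hypotheses of theorem 1.2, some $h\in\mathcal O(X)$ is one-sheeted over the union $S$ of the middle arcs.*

*Proof.* Let $B_j$ be the bands, with coordinates $\zeta_j$, and put $P=X\setminus S$. The half-band $\{|\zeta_j|>1\}$ gets the index $k=(j,+)$ and the coordinate $z_k=\zeta_j$. The other half gets the index $k=(j,-)$ and the coordinate $z_k=-1/\zeta_j$. In both cases $z_k$ ranges over $\{z\in\mathbb H:1<|z|<R\}$.

*Peak functions.* For each $k$, glue the full disc $D_k=\{|z_k|<R/2\}$ to $P$ along $\{z_k\in\mathbb H:1<|z_k|<R/2\}$. This replaces one closed topological half-plane in $P$ by another. Hence the resulting Riemann surface $P^+$ is homeomorphic to $P$, and its components have genus zero.

On the component containing $D_k$, choose an injective meromorphic function $\psi_k$ with $\psi_k=-1/z_k+O(z_k)$ at the center of $D_k$. Put $\psi_k=0$ on the other components.

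Suppose that $G(w)=w+O(1/w)$ is univalent in $|w|>1$. The area theorem [Pom] gives $|G(w)-w|\le1$ for $|w|\ge2$. Hence $|G(w)-w|\le5$ for all $|w|>1$, and the omitted values have modulus at most $3$. After scaling we get
$$|\psi_k+1/z_k|\le 10/R\ \text{ on } D_k,\qquad |\psi_k|\le10/R\ \text{ on } P^+\setminus D_k .$$
Thus $\omega_k=\psi_k+11i/R$ has positive imaginary part on $P\cup(P^+\setminus D_k)$. It is $O(1/R)$ outside $D_k$. It equals $-1/z_k+O(1/R)$ on $D_k$ and on the $k$-th half-band.

*The model function.* Write $\log\zeta=v=s+i\theta$ and put
$$\delta=\frac1{10n^2},\qquad t(v)=\cosh\frac{v+i\pi}6,\qquad \varphi(v)=\frac1{1+\delta t(v)} .$$
We have $\operatorname{Re}t>0$ for $-\pi/2<\theta<3\pi/2$, and
$$\operatorname{Re}t\ge\tfrac12\cosh(s/6)\qquad(0\le\theta\le\pi).\tag{3.1}$$
For $\xi\in\mathbb H$ set $\varphi^-(\xi)=\varphi(\log\xi)$ and $\varphi^+(\xi)=\varphi(\log(-1/\xi))$, and put $\varphi^\pm(0)=0$. On the half-band $k=(j,\pm)$ we then have $\varphi^\pm(-1/z_k)=\varphi(\log\zeta_j)$.

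For either sign, $t=\frac12(u+1/u)$, where $u$ is a rotation of $\xi^{1/6}$ and ranges over a convex sector. By (3.1), $|1+\delta t|\ge\max\{1,\delta/(4|u|)\}$, so $|d\varphi/du|\le9/\delta$. Therefore
$$|\varphi^\pm(\xi)-\varphi^\pm(\xi')|\le C\delta^{-1}|\xi-\xi'|^{1/6}\qquad(\xi,\xi'\in\mathbb H\cup\{0\}).\tag{3.2}$$

*An approximate solution.* Let $c_j=e^{2\pi ij/n}$, and define on $P$
$$b=\sum_{j=1}^n c_j\bigl(\varphi^+(\omega_{(j,+)})+\varphi^-(\omega_{(j,-)})\bigr).$$
By (3.2), with $\eta=Cn\delta^{-1}R^{-1/6}$, we have
$$|b|\le\eta\ \text{ outside the bands},\qquad |b-c_j\varphi|\le\eta\ \text{ on } B_j\setminus S .$$
Since $\eta/\delta=Cn^5R^{-1/6}$, the hypothesis on $R$ lets us assume that $\eta/\delta$ is less than any prescribed absolute constant.

Fix $j$, and let $e^\pm$ denote $b/c_j-\varphi$ on the half-band $k=(j,\pm)$. Through the disc $D_k$, this function continues holomorphically to the rectangle $\{|s|<25,\ -1<\theta<\pi+1\}$. There the terms of $b$ with index different from $k$ obey the same bounds as before. The term with index $k$ equals $c_j\varphi(v+O(1/R))$. So $|e^\pm|\le\eta$ on this rectangle, after increasing the constant in $\eta$. By Cauchy's estimates, $e^\pm$ has $\mathcal C^1$ norm at most $C\eta$ on $Q_j=B_j\cap\{|s|<24\}$.

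Choose a fixed smooth function $0\le\chi(s)\le1$, equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. Let $N_j=B_j\cap\{|s|\le1\}$, and define
$$h_0=c_j\bigl(\varphi+\chi e^++(1-\chi)e^-\bigr)\ \text{ on } N_j,\qquad h_0=b\ \text{ elsewhere}.$$
Then $h_0$ is smooth on $X$ and holomorphic outside the closed sets $N_j$.

The function $t$ is injective and has no critical points on the closed rectangle $\{|s|\le24,\ 0\le\theta\le\pi\}$. Hence $|\varphi(v)-\varphi(v')|\ge c\delta|v-v'|$ there. It follows that $h_0$ is injective on $Q_j$, with $\partial h_0\neq0$ and $|\bar\partial h_0|\le\frac12|\partial h_0|$.

On $N_j$ we have $|t|\le2$, so $|h_0-c_j|\le3\delta$. No point outside $Q_j$ has such a value:

- Outside the bands, $|h_0|\le\delta$.
- On $B_j\setminus Q_j$, (3.1) gives $\operatorname{Re}t\ge10$. Hence $|\varphi|\le1-5\delta$ and $|h_0|\le1-4\delta$.
- On $B_l$ with $l\ne j$, the function $c_l\varphi$ takes values in the closed disc with diameter $[0,c_l]$. The distance from $c_j$ to this disc is at least $4/n^2=40\delta$.

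Thus $h_0^{-1}(h_0(x))=\{x\}$ for all $x\in\bigcup_jN_j$.

*Straightening.* Let $\mu$ be the Beltrami coefficient of $(h_0|_{Q_j})^{-1}$ on $h_0(N_j)$, and let $\mu=0$ elsewhere in $\mathbb C$. By the measurable Riemann mapping theorem [Ahl], there is a quasiconformal homeomorphism $\Phi$ of $\mathbb C$ with coefficient $\mu$. The function $h=\Phi\circ h_0$ is conformal on each $Q_j$. It is holomorphic on $X\setminus\bigcup_jN_j$ as well, because $h_0$ maps this set into the complement of $\bigcup_jh_0(N_j)$. It has the same fibers as $h_0$, so it is one-sheeted over $S$. ∎

## 4. Proof of theorem 1.1 and corollary 1.3.

**4.1 Proposition.** *Let $X$ be the interior of a bordered surface with $r\ge2$, and let $R\ge3$. Then $X$ contains either a nonseparating simple closed geodesic of length at most $Cr\log R$, or at most $3r$ disjoint bands of size $R$ whose middle arcs form a planar cut system.*

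*Proof of theorem 1.1.* Surfaces of genus zero embed in $\mathbb C$. In positive genus, apply the proposition with $R=C(3r)^{30}$. The hypothesis excludes the first alternative, so theorem 1.2 applies. ∎

*Proof of corollary 1.3.* We use two results of Mirzakhani [Mir]. First, the total volume $V_{g,m}(\ell)$ is a polynomial of degree $d=3g-3+m$ in $\ell_1^2,\dots,\ell_m^2$, in which every monomial of degree at most $d$ has a positive coefficient. Second, the mean number of nonseparating simple closed geodesics of length at most $T$ is a constant multiple of
$$\frac1{V_{g,m}(\ell)}\int_0^TV_{g-1,m+2}(\ell,t,t)\,t\,dt .$$
Take $T=Cr\log(r+1)$. The integral is a polynomial of degree $d-1$ in the $\ell_j^2$, while $V_{g,m}(\ell)\ge c_{g,m}(1+|\ell|^2)^d$. So the mean is at most $C_{g,m}/(1+|\ell|^2)$. This bounds the volume of the set where the hypothesis of theorem 1.1 fails. ∎

The following lemma is used here and in section 5. We write $d$ for hyperbolic distance.

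**4.2 Lemma.** *Let $\mathcal H\subset\mathbb H$ be a closed hyperbolically convex set containing the segment $[i/T,iT]$, where $T\geq2$. Assume that it misses the open half-discs with diameters $(1/T,T)$ and $(-T,-1/T)$. Then the nearest point projection $\mathrm{pr}$ onto $\mathcal H$ satisfies*
$$d(\mathrm{pr}(z),i)\le\bigl|\log|z|\bigr|+2\qquad(2/T\le|z|\le T/2).$$

*Proof.* It suffices to show that $d(\mathrm{pr}(z),i|z|)\le2$. By scaling and symmetry we may assume that $|z|=1$, that $\operatorname{Re}z\ge0$, that $i\in\mathcal H$, and that $\mathcal H$ misses the half-disc with diameter $(1/2,2)$. The geodesic bounding this half-disc meets the unit circle orthogonally, at distance $\log3$ from $i$. Hence $d(z,\mathrm{pr}(z))\ge d(z,i)-\log3$.

Unless it is degenerate, the triangle $z,\mathrm{pr}(z),i$ has an angle of at least $\pi/2$ at $\mathrm{pr}(z)$. So in all cases
$$\cosh d(\mathrm{pr}(z),i)\le\frac{\cosh d(z,i)}{\cosh d(z,\mathrm{pr}(z))}\le3<\cosh2 .\qquad ∎$$

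*Proof of proposition 4.1.* Write $X=\mathbb H/\Gamma$. Let $Y$ be the convex core of $X$ and let $\widehat Y$ be its double, a closed hyperbolic surface of genus $r$. We use the collar lemma [Bus, theorems 4.1.1 and 4.1.6] in the following form.

- Disjoint simple closed geodesics $\beta$ of $\widehat Y$ have disjoint annular collars of half-width $\operatorname{arcsinh}(1/\sinh(\frac12\operatorname{length}\beta))$.
- The simple closed geodesics of length at most $2\epsilon_0$, where $\epsilon_0=\operatorname{arcsinh}1$, are disjoint, and there are at most $3r-3$ of them.
- Outside their collars, the injectivity radius is at least $\epsilon_0$.

Put $\epsilon=e^{-3}/R$, and call a simple closed geodesic *short* if its length is at most $2\epsilon$. The collar of a short geodesic has half-width at least $\log R+3$. A short geodesic which crosses $bY$ meets its mirror image, and so coincides with it. It is therefore the double of an arc in $Y$ orthogonal to $bY$. Let $\alpha_1,\dots,\alpha_n$ be these arcs; then $n\le3r$.

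*The bands.* Lift $\alpha_j$ to the unit circle with midpoint $i$, and let $a\le\epsilon$ be its length. The two boundary geodesics which it joins have endpoints $\pm T^{\pm1}$, where $T=\coth(a/4)>2R$.

Apply lemma 4.2 to the preimage $\mathcal H$ of $Y$. It shows that $\mathrm{pr}$ maps $A_j=\{z\in\mathbb H:1/R\le|z|\le R\}$ into the ball of radius $\log R+2$ about $i$. This ball lies in the lifted collar of $\alpha_j$. Since $\mathrm{pr}$ commutes with $\Gamma$, the $\Gamma$-translates of the sets $A_j$ are pairwise disjoint and locally finite.

Their interiors therefore project to disjoint bands of size $R$, whose middle arcs prolong the $\alpha_j$. These middle arcs form a planar cut system unless one of the pieces $Y'$, obtained by cutting $Y$ along the $\alpha_j$, has positive genus.

*A piece of positive genus.* Suppose that there is such a piece $Y'$. We may also suppose that every short geodesic in the interior of $Y$ separates $Y$, since otherwise the first alternative holds.

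Call a closed curve *essential* if it is nonzero in the mod 2 homology of the closed surface obtained by capping off $Y$. The piece $Y'$ contains essential curves; let $\gamma$ be a shortest one. As $Y'$ has convex boundary, $\gamma$ is a geodesic in its interior.

We use a standard observation from systolic geometry: the distance in $Y'$ between two points of $\gamma$ equals their distance along $\gamma$. Indeed, a shortcut would express $\gamma$ as a sum of two shorter closed curves, one of them essential. In particular $\gamma$ is simple, and it is nonseparating because it is essential.

The curve $\gamma$ meets no short geodesic $\beta$. Otherwise $\beta$ would lie in $Y'$ and separate $Y$, so $\gamma$ would cross it at least twice. Two crossing points are at distance at most $\epsilon$ in $Y'$. But each arc of $\gamma$ between them leaves the collar of $\beta$, which is a contradiction. By the collar lemma, $\gamma$ thus avoids the collars of all short geodesics.

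The rest of $\widehat Y$ is covered by the following sets:

- the collars of the simple closed geodesics with length in $(2\epsilon,2\epsilon_0]$;
- at most $Cr$ balls of radius $2\epsilon_0$, centered at a maximal $2\epsilon_0$-separated set of points lying outside all the collars of geodesics of length at most $2\epsilon_0$.

The number of balls is bounded by comparing areas. Each of these sets avoids the doubled arcs $\alpha_j$, and any two of its points are joined within it by a path of length at most $C\log R$. Folding such a path into $Y$ shows that the part of $\gamma$ in the set has diameter at most $C\log R$ in $Y'$. By the observation above, this part has length at most $2C\log R$. Summing over the sets gives $\operatorname{length}\gamma\le Cr\log R$. ∎

## 5. Boundary interpolation on surfaces with long geodesics.

Theorem 1.4 follows from proposition 2.1, lemma 2.2 and the next result. (The case $r=0$ is trivial.)

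**5.1 Proposition.** *Let $X=\mathbb H/\Gamma$ be the interior of a bordered surface with $r\ge1$, all of whose closed geodesics have length at least $C\log^2(r+1)$. Then there are disjoint cuts with simply connected complementary components, and a function $b$ as in lemma 2.2.*

Here the cuts need not lie in disjoint long bands, so section 3 does not apply. We use the boundary Nevanlinna–Pick theorem instead, in the following form.

**Theorem** (see [AY, theorem 2.1]). *Let $u_1,\dots,u_q$ be distinct real numbers, let $w_j\in\mathbb R$, and let $d_j>0$. Suppose that the matrix with diagonal entries $d_j$ and off-diagonal entries $(w_j-w_k)/(u_j-u_k)$ is positive definite. Then there is a real rational function $b_0$, with $\operatorname{Im}b_0\ge0$ on $\mathbb H$, such that $b_0(u_j)=w_j$ and $b_0'(u_j)=d_j$ for all $j$.*

**5.2 Lemma.** *Consider at most $N$ disjoint compact intervals $[u_k^-,u_k^+]\subset\mathbb R$, with a weight $\lambda(u)>0$ at each endpoint. Put*
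$$\langle u,u'\rangle=|u-u'|\sqrt{\lambda(u)\lambda(u')}.$$
*Assume that $\langle u_k^-,u_k^+\rangle\le A$ for all $k$, and that $\langle u,u'\rangle\ge8N^3A$ for endpoints of different intervals. Given $w_k\in\{1,\dots,N\}$, there is a real rational function $b_1\colon\mathbb H\to\mathbb H$ which, on the $k$-th interval, has no poles and satisfies $b_1'>0$ and $|b_1-w_k|\le1/3$.*

*Proof.* Put $\tau=1/(4NA)$. At each endpoint $u$ of the $k$-th interval, prescribe the value $w_k$ and the derivative $\tau\lambda(u)$. Multiply the rows and columns of the matrix by the numbers $\lambda(u)^{-1/2}$. The diagonal entries become $\tau$, and the other entries have modulus at most $1/(8N^2A)=\tau/(2N)$. The matrix has order at most $2N$, so it is positive definite.

The resulting function has the form
$$b_0(z)=az+a'+\sum_s\frac{\mu_s}{t_s-z},\qquad a\ge0,\quad a',t_s\in\mathbb R,\quad\mu_s>0 .$$
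Hence $\sum_s\mu_s/(t_s-u)^2\le\tau\lambda(u)$ at every endpoint $u$.

Delete the terms whose poles lie in the intervals. If $u$ is any endpoint, the terms with poles in the $k$-th interval contribute at most
$$\sum_{t_s\in(u_k^-,u_k^+)}\frac{\mu_s}{|t_s-u|}\le\sum_s\frac{\mu_s\,(u_k^+-u_k^-)}{|t_s-u_k^-|\,|t_s-u_k^+|}\le\tau A$$
to $|b_0(u)|$, by the Cauchy–Schwarz inequality. So the values at the endpoints change by at most $N\tau A=1/4$. The new function is nondecreasing on each interval. Adding a small positive multiple of $z$ gives $b_1$. ∎

By a *chart* we mean a biholomorphic map of the universal cover of $X$ onto $\mathbb H$, extended to the ideal boundary. The next lemma rests on the familiar doubling argument for uniformly perfect sets.

**5.3 Lemma.** *Let $T\ge10$, and let $\Gamma'\subset\Gamma$ be a nontrivial subgroup of rank at most $r$. Suppose that all closed geodesics of $X$ have length at least $C\log T\log(r+1)$. Then in some chart the limit set $\Lambda$ of $\Gamma'$ contains $0$ and $\infty$ and misses $\{1/T\le|z|\le T\}$.*

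*Proof.* This is clear if $\Gamma'$ is cyclic. Otherwise suppose that there is no such chart, and normalize so that $0,\infty\in\Lambda$. Then for every $x\in\Lambda\cap\mathbb R$ and $s>0$ there is $y\in\Lambda$ with $s/T^2\le|y-x|\le s$.

Put $K=10T^2$ and $E_0=\{0\}$. Given $E_k$, choose for each $x\in E_k$ a point $y(x)\in\Lambda$ with $10K^{-k-1}\le|y(x)-x|\le K^{-k}$. Add these points to get $E_{k+1}$. By induction, $E_k$ consists of $2^k$ points of $[-2,2]$ at mutual distances at least $10K^{-k}$.

The ideal triangles with vertices $x,y(x),\infty$, for $x\in E_k$, are disjoint and lie in the convex hull of $\Lambda$. Their inscribed discs have a fixed area and lie within distance $C(k+1)\log K$ of $i$. For $k\le C\log(r+1)$, the ball of this radius injects into $\mathbb H/\Gamma'$, provided the constant in the hypothesis is large enough. The convex core of $\mathbb H/\Gamma'$ has area at most $2\pi r$, so $c\,2^k\le2\pi r$. This is false for a suitable $k\le C\log(r+1)$. ∎

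*Proof of proposition 5.1.* Put
$$N=4r,\qquad\rho=\frac1{40N},\qquad R=N^{C_1},$$
where the large absolute constant $C_1$ is fixed at the end. The constant in the hypothesis is chosen after $C_1$. We choose it so that lemma 5.3 applies with $T=4R$, and so that all closed geodesics are longer than $2\log(2R)+4$.

We need one elementary estimate. Let $z,z'$ be charts such that the point $z=i$ satisfies $|z'|\ge R$. Then the transition map $\Theta=z\circ(z')^{-1}$ satisfies
$$\frac{|\Theta'(w)|}{1+|\Theta(w)|^2}\le\frac8R\qquad(|w|\le4).\tag{5.1}$$
Indeed, rotations about $i$ are spherical isometries. So if $p+iq=\Theta^{-1}(i)$, the left side equals $q/(q^2+|w-p|^2)$, which is at most $8/R$.

*Step 1: the cuts.* We construct disjoint geodesic cuts one at a time. At any stage, a component $X'$ of their complement lifts to a convex domain $W$. This domain is bounded by lifts of the cuts, which we call its *sides*. Its stabilizer $\Gamma'\cong\pi_1(X')$ has rank at most $r$.

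We maintain the following property. Each side $\gamma$ of $W$ has a chart $z_\gamma$, chosen $\Gamma$-equivariantly, such that
$$\gamma=\{|z_\gamma|=1\},\qquad W\subset\{|z_\gamma|>1\},\qquad|z_\gamma|\ge R\ \text{ on the limit set of }\Gamma'.\tag{5.2}$$
The last inequality then holds on the convex hull $\mathcal H$ of the limit set too. Let $\Delta_\gamma$ be the closed half-disc $\{|z_\gamma|\le4\}$. We shall see that there are never more than $2r-1$ cuts, so the sides of $W$ form at most $N$ orbits under $\Gamma'$.

Suppose that $\Gamma'$ is nontrivial, and take the chart $z$ given by lemma 5.3 with $T=4R$. By lemma 4.2, the projection onto $\mathcal H$ maps
$$A'=\{1/(2R)\le|z|\le2R\}$$
into the ball of radius $\log(2R)+2$ about $i$. Hence the $\Gamma'$-translates of $A'$ are pairwise disjoint.

The imaginary axis lies in $\mathcal H$. So (5.1) applies with $z'=z_\gamma$, for every side $\gamma$ of $W$ and for every positive multiple of the chart $z$. In particular, those $\Delta_\gamma$ which meet $\{1/2\le|z|\le4\}$ have diameter at most $C/R$ and lie in $A'$. There is at most one of them in each orbit, hence at most $N$ in all.

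We can therefore replace $z$ by $z/t$, for a suitable $t\in[1,2]$, so that
$$\Delta_\gamma\cap\Bigl\{\bigl|\log|z|\bigr|<\frac1{8N}\Bigr\}=\emptyset\quad\text{for every side }\gamma\text{ of }W.\tag{5.3}$$
The half-annulus in (5.3) then lies in $W\cap A'$, so it projects injectively to $X$. It contains a hyperbolic neighborhood of fixed width of the semicircle $\{|z|=1\}$. This semicircle thus projects to a new cut, disjoint from the earlier ones.

Give its two banks the charts $z$ and $-1/z$, and transport these by $\Gamma$. Property (5.2) holds for the new sides by lemma 5.3. It persists for the old sides, because the limit sets only shrink.

There are limit points of $\Gamma'$ on both sides of the semicircle. Hence a closed geodesic of $X'$ crosses the new cut, and the cut does not split off a disc. Consider twice the sum of the ranks of the components, minus the number of components which are not simply connected. This nonnegative integer is initially $2r-1$, and it decreases at each step. So after $n\le2r-1$ steps all components are simply connected.

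*Step 2: the position of the sides.* Let $W$ now be a lift of a final component. It has at most $N$ sides. Let $\gamma\ne\gamma'$ be two of them, with $\gamma'$ constructed no later than $\gamma$. We claim:

$(*)$ *Estimate (5.1) holds for $z=z_\gamma$ and $z'=z_{\gamma'}$, and $\Delta_{\gamma'}$ misses $\{1-4\rho\le|z_\gamma|\le1+4\rho\}$.*

If $\gamma'$ is earlier than $\gamma$, this follows from step 1, since (5.1) and (5.3) are invariant under $z\mapsto-1/z$.

If the two sides come from the same cut, the half-annuli $\{1/R\le|z_\gamma|\le R\}$ and $\{1/R\le|z_{\gamma'}|\le R\}$ are disjoint. This is because they lie in different translates of $A'$. Both sides bound $W$, so the half-planes $\{|z_\gamma|\le R\}$ and $\{|z_{\gamma'}|\le R\}$ are disjoint as well. This gives $(*)$.

Applying $(*)$ to a later side shows that such a side misses $\Delta_\gamma$. Consequently, in the chart $z_\gamma$, the set $W\cap\{|z|<4\}$ is the half-annulus $\{1<|z|<4\}$ with some half-discs removed. These have radius at most $C/R$, are centered on $\mathbb R$, and miss $\{|z|\le1+4\rho\}$.

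Let $x_\gamma^\pm\in bW$ be the points where $z_\gamma=\pm(1+2\rho)$. Let $I_\gamma\subset bW$ be the closed arc between them which contains $\gamma$. By $(*)$, these arcs are pairwise disjoint.

The domain $W$ is a Jordan domain. Choose a conformal map $\phi\colon W\to\mathbb H$ which is finite on all the $I_\gamma$. Give the endpoint $\phi(x_\gamma^\pm)$ the weight
$$\lambda=\bigl|dz_\gamma/d\phi\bigr|(x_\gamma^\pm).$$
The quantities $\langle u,u'\rangle$ are unchanged when $\phi$ is composed with a real Möbius map.

*Step 3: two estimates.* First let $u$ and $u'$ be endpoints belonging to sides $\gamma$ and $\gamma'$ as in $(*)$. The map $\psi=z_\gamma\circ\phi^{-1}$ sends $\mathbb H$ into itself, and it is real and analytic near $u$ and $u'$. Put $x=\psi(u)$ and $y=\psi(u')$. Julia's inequality gives
$$|x-y|^2\le\psi'(u)\,\psi'(u')\,|u-u'|^2 .$$
Here $\lambda(u)=\psi'(u)$ and $\lambda(u')=\psi'(u')/\Theta'$, where the derivative of the transition map $\Theta$ is taken at the relevant point $x_{\gamma'}^\pm$. By $(*)$ we have $\Theta'\le8(1+y^2)/R$ and $|x-y|\ge2\rho$. Since $|x|\le2$, we obtain
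$$\langle u,u'\rangle^2\ge\frac R8\cdot\frac{|x-y|^2}{1+y^2}\ge c\rho^2R.\tag{5.4}$$
If $y=\infty$, the same bound follows after rotating the chart about $i$.

Next consider the two endpoints $u^\pm=\phi(x^\pm_\gamma)$ belonging to one side $\gamma$. In the chart $z_\gamma$, where $x^\pm=\pm(1+2\rho)$, we have
$$\langle u^-,u^+\rangle=\frac{|\phi(x^+)-\phi(x^-)|}{\sqrt{|\phi'(x^+)\phi'(x^-)|}} .$$
To estimate this, we may move the pole of $\phi$ to a point of $\gamma$. By reflection, $\phi$ is then univalent and holomorphic on the union $U$ of $W$ and the two discs $\{|z-x^\pm|<2\rho\}$.

Join $x^+$ to $x^-$ as follows. Go from $x^+$ in the direction $e^{i\pi/4}$ to the circle $|z|=2$, follow the upper half of this circle, and return along the mirror image of the first segment. Once $R\ge CN$, step 2 shows that the point at arclength $s$ from the nearer end has distance at least $c(s+\rho)$ from $bU$.

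Koebe's inequality $|\phi''/\phi'|\le4/\operatorname{dist}(\cdot,bU)$ [Pom] now shows that $|\phi'|$ varies along this path by a factor of at most $\rho^{-C}$. Therefore
$$\langle u^-,u^+\rangle\le N^{C_2},\tag{5.5}$$
where $C_2$ is an absolute constant independent of $C_1$.

*Step 4: conclusion.* Choose $C_1$ so large that the preceding requirements on $R$ hold and that (5.4) gives $\langle u,u'\rangle\ge8N^{3+C_2}$. By (5.5), lemma 5.2 applies to the intervals $\phi(I_\gamma)$ with $A=N^{C_2}$.

Assign the values $2j-1$ and $2j$ to the two banks of the $j$-th cut; these values do not exceed $N$. On each component of the complement of the cuts, put $b=b_1\circ\phi$, where $b_1$ is given by lemma 5.2. Then $b$ takes values in $\mathbb H$. It maps the bank with value $k$ homeomorphically onto an open interval in $[k-\frac13,k+\frac13]$. Thus $b$ satisfies the hypotheses of lemma 2.2. ∎

## References.

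[Ahl] L. V. Ahlfors: Lectures on Quasiconformal Mappings. 2nd ed., Amer. Math. Soc., 2006.

[AS] L. V. Ahlfors, L. Sario: Riemann Surfaces. Princeton Univ. Press, 1960.

[AY] J. Agler, N. J. Young: Boundary Nevanlinna–Pick interpolation via reduction and augmentation. Math. Z. **268** (2011); arXiv:0905.4759.

[AF] A. Alarcón, F. Forstnerič: Embedded complex curves in the affine plane. Ann. Mat. Pura Appl. (2024); arXiv:2301.10304.

[AL] A. Alarcón, F. J. López: Proper holomorphic embeddings of Riemann surfaces with arbitrary topology into $\mathbb C^2$. J. Geom. Anal. **23** (2013), 1794–1805.

[BN] S. R. Bell, R. Narasimhan: Proper holomorphic mappings of complex spaces. Encyclopaedia Math. Sci. **69**, Springer, 1990, 1–38.

[Bus] P. Buser: Geometry and Spectra of Compact Riemann Surfaces. Birkhäuser, 1992.

[ČF] M. Černe, F. Forstnerič: Embedding some bordered Riemann surfaces in the affine plane. Math. Res. Lett. **9** (2002), 683–696.

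[Fo] O. Forster: Lectures on Riemann Surfaces. Springer, 1981.

[FW] F. Forstnerič, E. F. Wold: Bordered Riemann surfaces in $\mathbb C^2$. J. Math. Pures Appl. **91** (2009), 100–114.

[GS] J. Globevnik, B. Stensønes: Holomorphic embeddings of planar domains into $\mathbb C^2$. Math. Ann. **303** (1995), 579–597.

[Mir] M. Mirzakhani: Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces. Invent. Math. **167** (2007), 179–222.

[Pom] Ch. Pommerenke: Univalent Functions. Vandenhoeck & Ruprecht, 1975.

[Wo1] E. F. Wold: Embedding Riemann surfaces properly into $\mathbb C^2$. Internat. J. Math. **17** (2006), 963–974.

[Wo2] E. F. Wold: Embedding subsets of tori properly into $\mathbb C^2$. Ann. Inst. Fourier **57** (2007), 1537–1555.

[Wlp] S. Wolpert: The length spectra as moduli for compact Riemann surfaces. Ann. of Math. **109** (1979), 323–351.
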